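\documentclass{amsart}
\usepackage{amssymb,upref}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\So}{\mathfrak{so}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
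\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Local-global principles for fine gradings]{Local-global principles for fine gradings\\ on simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be a central simple Lie algebra over a number field, of any classical or exceptional type, and let $\Gamma$ be a fine grading on its extension to the algebraic closure. We prove that an inner conjugate of $\Gamma$ is defined over the ground field if and only if this is so over every completion, and that gradings given at finitely many places can be approximated by a global one. The finite places are controlled by a single class in abelian Galois cohomology. As a consequence, the existence of a grading equivalent to $\Gamma$ is a local question whenever the self-equivalences of $\Gamma$ induce all diagram automorphisms. An example in series $D$ shows that this last hypothesis cannot be dropped.
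\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic $0$, the fine gradings on simple Lie algebras are known \cite{E10,EK13,Yu}, and their Weyl groups for the classical series were found in \cite{EK12}. Over other fields a further question arises: which forms of a simple Lie algebra carry a given fine grading? For the real numbers this is answered in \cite{EKR} for the classical series and in \cite{CDM} for $G_2$ and $F_4$. For number fields it already contains two classical theorems. The Cartan grading leads to the fact that an everywhere locally split simple Lie algebra is split. The Pauli grading on $\Sl_n$ leads to the fact that, over a number field containing the $n$-th roots of unity, every central simple algebra of degree $n$ is a symbol algebra.

Here we treat all fine gradings, all types (including $D_4$, $E_6$, $E_7$ and $E_8$) and all number fields. We show that the variety of inner conjugates of a fine grading satisfies the Hasse principle and weak approximation (Theorem \ref{th:Hasse}). We also determine when it has a point over a $p$-adic field (Theorem \ref{th:local}). Together, these results reduce the existence problem over a number field to the real places and the vanishing of one cohomology class (Theorem \ref{th:criterion}). We consider only gradings that are fine over the algebraic closure. Nothing is claimed about coarser gradings, and the real case is taken as an input.

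The closest precedent is the problem of embedding a maximal torus in a classical group \cite{PR,BLP}, where the Hasse principle can fail. In our problem the stabilizer, in the simply connected group, is usually disconnected and nonabelian. We reduce to a finite stabilizer of nilpotency class at most $2$. By theorems of Harpaz and Wittenberg \cite{HW} and Borovoi \cite{Bor}, on which we rely, the Brauer--Manin obstruction is then the only one. For general stabilizers of class $2$ this obstruction does occur \cite{Dem,Linh}. Our main task is to prove that it always vanishes for fine gradings (Theorem \ref{th:Brauer}). The method of studying the unramified Brauer group through commuting pairs and through local evaluations is due to Bogomolov \cite{Bog}, Harari \cite{Har} and Demarche \cite{Dem}; see also \cite{LA}. The classification of fine gradings enters only once, for series $A$ and $D$, in the form given in \cite{EK12}.

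Section \ref{se:generalities} sets up the descent problem. In Section \ref{se:stabilizer} we study the stabilizer and the Galois action on its characters. Section \ref{se:local} deals with local fields, and Section \ref{se:global} with number fields.

\section{Generalities on gradings and descent}\label{se:generalities}

All fields have characteristic $0$ and all grading groups are abelian. For a field $\FF$, we write $\wb{\FF}$ for an algebraic closure and $\cG_\FF$ for the absolute Galois group. We write $\wh{M}$ for the character group of an algebraic group $M$, and $M_p$ for the Sylow $p$-subgroup of a finite nilpotent group $M$.

Let $\cL$ be a finite-dimensional central simple Lie algebra over $\FF$, and put $\wb{\cL}=\cL\otimes\wb{\FF}$. Let $\bG$ be the identity component of its automorphism group; the elements of $\bG(\wb{\FF})$ are the \emph{inner} automorphisms. The group $\cG_\FF$ acts on the Dynkin diagram, and $\cL$ is of \emph{inner type} if this action is trivial.

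Let $\Gamma$ be a fine grading on $\wb{\cL}$ with universal group $U$. As in \cite{EK12}, the groups $\Aut(\Gamma)$, $\Stab(\Gamma)$ and $\Diag(\Gamma)$ consist of the automorphisms that, respectively, permute the components, preserve each component, and act by a scalar on each component. The Weyl group is $W(\Gamma)=\Aut(\Gamma)/\Stab(\Gamma)$. Let $\bD$ be the diagonalizable $\FF$-group with character group $U$. Then $\bD(\wb{\FF})=\Diag(\Gamma)$, and this is a maximal diagonalizable subgroup of $\Aut(\wb{\cL})$. The following fact is standard.

\begin{lemma}\label{lm:stab}
$\Stab(\Gamma)=\Diag(\Gamma)$.
\end{lemma}

\begin{proof}
The group $\Stab(\Gamma)$ is the centralizer of $\Diag(\Gamma)$, so its identity component is reductive. By maximality, all its semisimple elements lie in $\Diag(\Gamma)$. Hence the identity component is a torus, and then all elements are semisimple.
\end{proof}

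Let $\bD_0\subset\bD$ be the subgroup acting by inner automorphisms. Like every closed subgroup of $\bD_{\wb{\FF}}$, it is defined and diagonalizable over $\FF$. Fix a decomposition
\[
\bD_0=\Delta\times\bS,
\]
where $\Delta$ is finite and $\bS$ is a split torus. Note that $H^1(\KK,\bD_0)=H^1(\KK,\Delta)$ for every extension $\KK$ of $\FF$.

\begin{df}
Let $\KK$ be an extension of $\FF$, with a chosen embedding $\wb{\FF}\to\wb{\KK}$. We say that $\Gamma$ \emph{descends to} $\cL\otimes\KK$ if this algebra has a $U$-grading that, over $\wb{\KK}$, is the image of $\Gamma$ under an inner automorphism.
\end{df}

Listing its components, we regard $\Gamma$ as a point of a product of Grassmannians. Let $X$ be its $\bG$-orbit. If $X$ is stable under $\cG_\FF$, then it is a homogeneous space of $\bG$ over $\FF$, with geometric stabilizer $\bD_0$, and $\Gamma$ descends to $\cL\otimes\KK$ if and only if $X(\KK)\ne\varnothing$.

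\begin{df}
A \emph{model} of $\Gamma$ is a $U$-graded Lie algebra $(\cL_0,\Gamma_0)$ over $\FF$ together with an isomorphism $\psi\colon\wb{\cL}_0\to\wb{\cL}$ of $U$-graded algebras such that $\psi^{-1}\circ{}^\sigma\psi$ is inner for all $\sigma\in\cG_\FF$.
\end{df}

Suppose a model is given, and let $\bG_0$ be the group of inner automorphisms of $\cL_0$. Then $\bD_0$ is an $\FF$-subgroup of $\bG_0$. The cocycle $\psi^{-1}\circ{}^\sigma\psi$ defines a $\bG_0$-torsor $P$, with class $[P]\in H^1(\FF,\bG_0)$, and $X=P/\bD_0$. By \cite[I.5.4]{Se},
\begin{equation}\label{eq:reduction}
X(\KK)\ne\varnothing\quad\Longleftrightarrow\quad [P]_\KK\text{ lies in the image of }H^1(\KK,\Delta).
\end{equation}

\begin{lemma}\label{lm:model}
Let $\FF$ be a number field. If $\Gamma$ descends to $\cL\otimes\FF_v$ for every place $v$, then $X$ is stable under $\cG_\FF$ and $\Gamma$ has a model.
\end{lemma}

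\begin{proof}
The stabilizer of $X$ in $\cG_\FF$ is open and contains a decomposition group at each place. A proper subgroup of a finite group cannot meet all conjugacy classes, so Chebotarev's theorem shows that the stabilizer is $\cG_\FF$.

Choose inner automorphisms $g_\sigma$, depending continuously on $\sigma$, such that the semilinear maps $f_\sigma=g_\sigma\circ\sigma$ preserve every component of $\Gamma$. By Lemma \ref{lm:stab}, $f_\sigma f_\tau f_{\sigma\tau}^{-1}$ is a $2$-cocycle with values in $\bD_0(\wb{\FF})$. Its class does not depend on the choices, and it vanishes over every $\FF_v$ because $X(\FF_v)\neq\varnothing$. The group $H^2(\FF,\bD_0)$ is a product of subgroups of $\Br(\FF)$, so the class vanishes by the Albert--Brauer--Hasse--Noether theorem. Thus we may arrange $f_\sigma f_\tau=f_{\sigma\tau}$. The fixed points of the $f_\sigma$ form a model.
\end{proof}

The Weyl group describes all graded forms in terms of one of them. This is a formal consequence of Lemma \ref{lm:stab}.

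\begin{proposition}\label{prop:Weyl}
Let $(\cL_0,\Gamma_0)$ be a model. The $U$-graded $\FF$-algebras that become isomorphic to it over $\wb{\FF}$ are classified up to isomorphism by $H^1(\FF,\bD)$. Their equivalence classes are the orbits of an action of the finite group $W(\Gamma)$ on $H^1(\FF,\bD)$.
\end{proposition}

\begin{proof}
The first statement is Galois descent. The self-equivalences of $\Gamma_0$ form an extension of $W(\Gamma)$ by $\bD$, and $\cG_\FF$ acts trivially on $W(\Gamma)$ because all components are defined over $\FF$. Now apply \cite[I.5.5]{Se}.
\end{proof}

\section{The stabilizer of a fine grading}\label{se:stabilizer}

In this section $\FF$ is arbitrary and a model $(\cL_0,\Gamma_0)$ is fixed. Let $\wt{\bG}_0$ be the simply connected cover of $\bG_0$, let $Z$ be its center, and let $H$ be the inverse image of $\Delta$. We obtain a central extension of finite $\FF$-groups
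\begin{equation}\label{eq:H}
1\longrightarrow Z\longrightarrow H\longrightarrow\Delta\longrightarrow 1 .
\end{equation}
Put
\[
Z'=[H,H]\subset Z\quad\text{and}\quad M=H/Z'.
\]
We identify finite $\FF$-groups with their groups of $\wb{\FF}$-points. Since $H$ is nilpotent, \eqref{eq:H} is the product of its primary components.

\subsection{The commutator pairing}

The commutator of lifts gives a Galois equivariant alternating pairing $[\;,\,]\colon\Delta\times\Delta\to Z'$. It extends to $\bD_0$, and the extension is trivial on the connected group $\bS$. The group $\cG_\FF$ acts on $\Delta$ through the cyclotomic character $\chi$, and therefore acts on $Z'$ through $\chi^2$.

Recall that $Z$ is cyclic, with $\cG_\FF$ acting on $\wh{Z}$ by $\pm1$, except in type $D_n$ with $n$ even, where $Z$ is a four-group. In the latter case $\cG_\FF$ acts trivially on $Z'$. We will use three consequences.
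\begin{itemize}
\item If $Z'$ is not cyclic, then $Z'=Z=\mu_2\times\mu_2$.
\item If $Z'_p\neq1$, then $(Z/Z')_p$ is cyclic.
\item If some element of $\cG_\FF$ acts on the diagram with order $3$, then $Z'=1$.
\end{itemize}

\begin{df}
Suppose $Z'_p\ne1$. An element $a\in\Delta_p$ is \emph{full} if $[a,\Delta_p]=Z'_p$.
\end{df}

\begin{lemma}\label{lm:full}
Suppose $Z'_p\ne1$.
\begin{enumerate}
\item[1)] The group $\Delta_p$ is generated by full elements. If $Z'_p$ is cyclic, then every subgroup of $\Delta_p$ with cyclic quotient contains full elements and is generated by them.
\item[2)] If $a,x,y\in\Delta_p$ and $[a,x]$, $[a,y]$ generate $Z'_p$, then $[xa^i,ya^j]=1$ for some $i$ and $j$.
\item[3)] Let $\gamma\colon\Delta_p\times\Delta_p\to\QQ/\ZZ$ be an alternating pairing such that $\gamma(x,y)=0$ whenever $[x,y]=1$. Then $\gamma(x,y)=f([x,y])$ for some homomorphism $f\colon Z'_p\to\QQ/\ZZ$.
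\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly use the fact that a group is generated by the complement of any proper subgroup.

1) Let $Z'_p$ be cyclic. Modulo $(Z'_p)^p$, the pairing is a nonzero alternating form, and the full elements are those outside its radical $R$. Since $\Delta_p/R$ is not cyclic, no subgroup with cyclic quotient lies in $R$. The claim follows.

Let $Z'_p$ be a four-group. Its three nontrivial characters give three nonzero alternating forms, whose radicals have index at least $4$. The full elements are those outside all three radicals. If they lay in a subgroup of index $2$, the complement of that subgroup would be covered by the radicals. But each radical contains at most $|\Delta_2|/8$ elements of this complement.

2) We have $[xa^i,ya^j]=[x,y][a,y]^i[a,x]^{-j}$.

3) Fix a full element $a$. The character $\gamma(a,\cdot)$ factors through $[a,\cdot]$. Subtracting a suitable $f([\;,\,])$, we may assume $\gamma(a,\cdot)=0$. By 2), we then have $\gamma(x,y)=0$ whenever $[a,x]$ and $[a,y]$ generate $Z'_p$. Fix $x$ with $[a,x]\notin(Z'_p)^p$. The elements $y$ satisfying this condition form either all of $\Delta_p$ or the complement of a proper subgroup, so $\gamma(x,\cdot)=0$. Such elements $x$ generate $\Delta_p$, and hence $\gamma=0$.
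\end{proof}

\subsection{The Galois action on characters}

We recall from \cite[\S\S3--5]{EK12} what we need about series $A$ and $D$. Throughout, $T$ is a finite abelian group with a nondegenerate alternating bicharacter $\beta$, and $X_t$, $t\in T$, are the associated generalized Pauli matrices, so $X_tX_u=\beta(t,u)X_uX_t$.

For a Type I grading in series $A$, we have $\bD=\bD_0$, and this group consists of the conjugations by all invertible matrices
\begin{equation}\label{eq:diag}
\diag(\lambda_1,\ldots,\lambda_k)\otimes X_t .
\end{equation}
For Type II gradings and for series $D$, the group $T$ is an elementary $2$-group, $k=q+2s$, and we are given $t_1,\ldots,t_q\in T$ and a bilinear form with matrix
\[
\Phi=\diag\left(X_{t_1},\ldots,X_{t_q},\begin{bmatrix}0&I\\I&0\end{bmatrix},\ldots,\begin{bmatrix}0&I\\I&0\end{bmatrix}\right).
\]
Consider the conjugations by those matrices \eqref{eq:diag} that satisfy
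\[
\lambda_1^2\beta(t,t_1)=\ldots=\lambda_q^2\beta(t,t_q)=\lambda_{q+1}\lambda_{q+2}=\ldots=\lambda_{k-1}\lambda_k
\]
(see \cite[Proposition 3.4]{EK12}). For Type II they form $\bD_0$, which has index $2$ in $\bD$. For series $D$ the matrix $\Phi$ is symmetric, and they form $\bD$.

This description also applies to $D_4$, unless the image of $\bD$ in the group of diagram automorphisms has order $3$. Indeed, in the other cases $\bD$ is conjugate to a subgroup of $\mathrm{PGO}_8$, so the grading comes from a fine grading on the matrix algebra with involution.

\begin{lemma}\label{lm:split}
Suppose $\cL_0$ is of inner type and either belongs to series $A$, with rank at least $2$, or belongs to series $D$ and has $Z'=1$. Then $\cG_\FF$ acts trivially on $\wh{M}_2$.
\end{lemma}

\begin{proof}
We begin with a remark. Two $U$-graded algebras of inner type that are isomorphic over $\wb{\FF}$ differ by a cocycle with values in $\bD_0$. Since $\bD_0$ acts trivially on $M$, they give the same Galois module $M$. So it is enough to exhibit a split algebra over $\QQ$, with a grading equivalent to $\Gamma$ over $\wb{\FF}$, for which $\bD_0$ lies in a split torus. We will do this in some of the cases.

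\emph{Series $A$, Type I.} Here $Z=\mu_n$, $\Delta\cong T$, and the commutator pairing is $\beta$. So $Z'=\mu_m$, where $m$ is the exponent of $\Delta$. The Galois group acts on $Z'$ through both $\chi$ and $\chi^2$. Hence $\chi\equiv1\pmod m$, and the action on $\Delta$ is trivial.

Let $\sigma\in\cG_\FF$, and let $r$ be an integer representing $\chi(\sigma)$ modulo $|H|$. For $h\in H$ write $\sigma(h)=hc$ with $c\in Z$. Since $h^m\in Z$, we have $h^mc^m=\sigma(h^m)=h^{mr}$. Thus $ch^{1-r}$ is an element of $Z$ of order dividing $m$, so it lies in $Z'$. Therefore $\sigma(h)\equiv h^r\pmod{Z'}$, which says that $\sigma$ acts trivially on $\wh{M}$.

\emph{Series $A$, Type II.} Choose $\theta\in\bD\setminus\bD_0$ of $2$-power order. It acts on $H$, trivially on $\Delta$ and by inversion on $Z$. Then $\phi(h)=\theta(h)h^{-1}$ is a homomorphism $H\to Z$, and $\theta^2$ acts trivially on $H$. Every Galois conjugate of $\theta$ is an odd power of $\theta$, so $\phi$ is Galois equivariant. Since $\phi(c)=c^{-2}$ for $c\in Z$, the homomorphism $H\to Z\times\Delta$ given by $\phi$ and the projection has kernel $\{c\in Z\mid c^2=1\}$. This kernel contains $Z'$.

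If $Z'\ne1$, then $M$ embeds in the diagonalizable group $Z\times\Delta$, and we are done. If $Z'=1$, then $T$ is trivial. In this case the construction of the grading works on $\Sl_n(\QQ)$, with $\bD_0$ acting through diagonal matrices, and the remark applies.

\emph{Type $D_4$, with $\bD/\bD_0$ of order $3$.} Choose $\theta\in\bD\setminus\bD_0$ of $3$-power order. It acts trivially on $\Delta_2$ and without nontrivial fixed points on $Z$. Hence $H_2=Z\times H_2^\theta$, with $H_2^\theta\cong\Delta_2$. The subgroup $\langle\theta\rangle$ is Galois stable, so this decomposition is defined over $\FF$, and both factors are diagonalizable.

\emph{Series $D$, remaining cases.} Since $Z'=1$, the image $T_0$ of $\bD_0$ in $T$ is isotropic for $\beta$. Its index is at most $2$, so $|T|\le4$.

Suppose $T$ is trivial, so that $q$ is even. If $q\ge4$, the sign changes in coordinates $1,2$ and in coordinates $2,3$ have anticommuting lifts to the spin group, contrary to $Z'=1$. So $q=0$ or $q=2$. Take the sum of $s$ hyperbolic planes over $\QQ$ and, if $q=2$, of the plane $\langle1,-1\rangle$. The group $\bD_0$ acts on this last plane by scalars, so it lies in a split torus.

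Suppose $|T|=4$. Then $T_0=\{e,t\}$ with $t\ne e$, and $\bD\ne\bD_0$, which forces $q\ge1$. Represent an element of $\bD_0$ lying over $t$ by an isometry $y$. For $i\le q$, let $\varepsilon_i$ act as $-1$ on the $i$-th plane, whose form is $X_{t_i}$, and as $1$ elsewhere. Then $\varepsilon_i$ gives an element of $\bD_0$. The commutator of the lifts of $\varepsilon_i$ and $y$ to the spin group is the determinant of $y$ on that plane. Hence $X_t$ is a proper similitude of each form $X_{t_i}$.

The proper similitudes of $X_{t_i}$ lie in the span of $I$ and $X_{t_-}X_{t_i}$, where $X_{t_-}$ is the skew-symmetric Pauli matrix. So $t_i=t_-t$ for all $i$. By \cite[Theorem 3.10]{EK12}, we may take this common element to be any of the three symmetric ones, and we take $X_{t_i}=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Then $X_t$ is diagonal, $\Phi$ is split over $\QQ$, and $\bD_0$ lies in the diagonal split torus. The remark applies again.
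\end{proof}

\begin{proposition}\label{prop:Sha}
If a class in $H^1(\FF,\wh{M})$ vanishes on every procyclic closed subgroup of $\cG_\FF$, then it is zero.
\end{proposition}

\begin{proof}
We work with one prime $p$ at a time and use the exact sequence
\[
0\longrightarrow\wh{\Delta}_p\longrightarrow\wh{M}_p\longrightarrow N\longrightarrow0,
\]
where $N$ is the character group of $(Z/Z')_p$. The action on $\wh{\Delta}_p$ is trivial.

Suppose first that $p$ is odd or $|N|\le2$. Then $N$ is cyclic. For odd $p$, restriction to a subgroup of index $2$ is injective on cohomology, so in either case we may assume that the action on $N$ is trivial. Our class maps to zero in $H^1(\FF,N)=\Hom(\cG_\FF,N)$, so it is represented by a homomorphism $f\colon\cG_\FF\to\wh{\Delta}_p$.

Let $\lambda\in\wh{M}_p$ lift a generator of $N$, and consider the homomorphism $b(\sigma)=\sigma\lambda-\lambda$. By hypothesis, $f(\sigma)\in\ZZ\,b(\sigma)$ for every $\sigma$. Thus $f$ is the composition of $b$ with an endomorphism of the finite abelian group $b(\cG_\FF)$ that preserves every cyclic subgroup. Such an endomorphism is multiplication by an integer. Hence $f$ is a multiple of $b$, which is a coboundary.

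Now suppose $p=2$ and $|N|\ge4$. Then we are in series $A$, or in series $D$ with $Z'=1$. Let $\FF'$ be the field fixed by the kernel of the action on the Dynkin diagram. By Lemma \ref{lm:split}, $\cG_{\FF'}$ acts trivially on $\wh{M}_2$. The restriction of our class to $\cG_{\FF'}$ is then a homomorphism vanishing on every element. So the class is inflated from $\mathrm{Gal}(\FF'/\FF)$, and it vanishes on the cyclic subgroups of that group. All Sylow subgroups of $\mathrm{Gal}(\FF'/\FF)\subset S_3$ are cyclic, so the class is zero.
\end{proof}

\section{Local fields}\label{se:local}

In this section the ground field is a finite extension $\KK$ of some $\QQ_\ell$. We keep the notation of Section \ref{se:stabilizer}. The extensions \eqref{eq:H} and $1\to Z'\to H\to M\to1$ give connecting maps
\[
\delta\colon H^1(\KK,\Delta)\to H^2(\KK,Z)\quad\text{and}\quad\delta'\colon H^1(\KK,M)\to H^2(\KK,Z').
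\]
Both are quadratic \cite{Zar}:
\begin{equation}\label{eq:quadratic}
\delta(x+y)=\delta(x)+\delta(y)+x\cup y,
\end{equation}
and likewise for $\delta'$. Here the cup product is taken with respect to the commutator pairing, with a suitable choice of sign.

We use the standard facts on the cohomology of local fields from \cite[II.5]{Se}. We also use Kneser's theorem \cite[Chapter 6]{PlR}: the set $H^1(\KK,\wt{\bG}_0)$ is trivial, and the connecting map $H^1(\KK,\bG_0)\to H^2(\KK,Z)$ is injective.

\subsection{Places of good reduction}

\begin{lemma}\label{lm:generate}
If $\ell\nmid|H|$ and inertia acts trivially on $H$, then the image of $H^1(\KK,H)$ generates $H^1(\KK,M)$.
\end{lemma}

\begin{proof}
The image is the zero set of $\delta'$. We may assume that $H$ is a $p$-group and $Z'\ne1$. Let $\Fr$ be the Frobenius element. The unramified classes form a subgroup $H^1_\nr=M_\Fr$, and $\delta'$ vanishes on it. We have
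\[
H^1(\KK,M)/H^1_\nr=M(-1)^\Fr\quad\text{and}\quad H^2(\KK,Z')=Z'(-1)_\Fr .
\]
The cup product of a class $x$ with $H^1_\nr$ is obtained by taking commutators of the residue of $x$, an element of $M(-1)^\Fr$, with $M$.

Fix a generator of tame inertia, so as to identify the group $\Delta(-1)$ with $\Delta$. Suppose the residue of $x$ has full image in $\Delta$. Then $x\cup H^1_\nr=H^2(\KK,Z')$. By \eqref{eq:quadratic}, $\delta'(x+y)=0$ for some $y\in H^1_\nr$. Hence $x$ lies in the subgroup generated by the zeros of $\delta'$.

It remains to see that the elements with full image generate $M(-1)^\Fr$. Since $\Fr$ acts trivially on $\Delta(-1)$, the cokernel of $M(-1)^\Fr\to\Delta(-1)$ embeds in $(Z/Z')(-1)_\Fr$. This group is cyclic, and it is trivial if $Z'$ is not cyclic. The claim now follows from Lemma \ref{lm:full}.
\end{proof}

\subsection{Existence of gradings}

Let $\alpha\in H^2(\KK,Z)$ be the image of $[P]$ under the connecting map. Thus $\alpha$ is the Tits class of $\cL$ relative to $\cL_0$. No restriction on $\ell$ is made below.

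\begin{theorem}\label{th:local}
Let $\cL$ be a central simple Lie algebra over a finite extension $\KK$ of $\QQ_\ell$, and let $\Gamma$ be a fine grading on $\wb{\cL}$ with a given model. Then $\Gamma$ descends to $\cL$ if and only if $\alpha$ has zero image in $H^2(\KK,M)$.
\end{theorem}

\begin{proof}
By \eqref{eq:reduction} and Kneser's theorem, $\Gamma$ descends if and only if $\alpha$ is a value of $\delta$. Put $E=H^2(\KK,Z)$, and let $V\subset E$ be the image of $H^2(\KK,Z')$. The sequence $1\to Z/Z'\to M\to\Delta\to1$ shows that $\alpha$ has zero image in $H^2(\KK,M)$ if and only if $\alpha-\delta(x_0)\in V$ for some $x_0$. This proves necessity.

For sufficiency, fix such an $x_0$ and put $Q(x)=\delta(x_0+x)-\delta(x_0)$. The map $Q$ also satisfies \eqref{eq:quadratic}, and we must show that every element of $V$ is a value of $Q$. We may assume that $H$ is a $p$-group and $V\neq0$.

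Let $m$ be the exponent of $\Delta$, and fix a primitive $m$-th root of unity $\zeta$. Each $a\in\Delta$ defines a $\KK$-homomorphism $\mu_m\to\Delta$, $\zeta\mapsto a$. By Kummer theory we obtain a homomorphism $\KK^\times\to H^1(\KK,\Delta)$, written $u\mapsto a\{u\}$. Since $[a,a]=1$, the map $L_a(u)=Q(a\{u\})$ is a homomorphism $\KK^\times\to E$.

\emph{Case 1: $Z'$ is cyclic.} Choose $a,b$ such that $[a,b]$ generates $Z'$, and put $\langle u,u'\rangle=a\{u\}\cup b\{u'\}$. The surjection $\mu_m^{\otimes2}\to Z'$ is surjective on $H^2$. So $V$ is a quotient of $H^2(\KK,\mu_m^{\otimes2})\cong\mu_m(\KK)$, and $\langle\;,\,\rangle$ is the Hilbert symbol of order $|V|$. We have
\[
Q(a\{u\}+b\{u'\})=L_a(u)+L_b(u')+\langle u,u'\rangle .
\]
We may assume that neither the image of $L_a$ nor that of $L_b$ contains $V$.

If $E$ is cyclic, both images lie in $pV$. Take for $u'$ a uniformizer. The homomorphism $u\mapsto L_a(u)+\langle u,u'\rangle$ is then onto $V$, because it is onto modulo $pV$. Since $L_b(u')\in V$, we are done.

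If $E$ is not cyclic, then local duality gives $Z=\mu_2\times\mu_2$, $|E|=4$ and $|V|=2$. If $L_a=L_b=0$, the result is clear. Otherwise, by symmetry, we may assume that the image of $L_a$ is a complement to $V$. As $|\KK^\times/\KK^{\times2}|\ge4$, the kernel of $L_a$ contains a nonsquare $u_0$. Choose $u'$ with $\langle u_0,u'\rangle\ne0$. Then $u\mapsto L_a(u)+\langle u,u'\rangle$ is onto $E$, and we are done again.

\emph{Case 2: $Z'=Z=\mu_2\times\mu_2$.} By Lemma \ref{lm:full}, there are $a,b,c\in\Delta$ such that $[a,b]$ and $[a,c]$ generate $Z$ and $[b,c]=1$. Let $e_1,e_2$ be the corresponding basis of $E$, and let $(\;,\,)$ be the quadratic Hilbert symbol, with values in $\ZZ/2\ZZ$. Then
\[
Q(a\{u\}+b\{u_1\}+c\{u_2\})=L_a(u)+\Lambda_u(u_1,u_2),
\]
where
\[
\Lambda_u(u_1,u_2)=L_b(u_1)+L_c(u_2)+(u,u_1)e_1+(u,u_2)e_2 .
\]
For fixed $u$, the map $\Lambda_u$ is a homomorphism. The Hilbert symbol is nondegenerate, so each of the three nonzero linear forms on $E$ annihilates the image of $\Lambda_u$ for at most one square class of $u$. There are at least four square classes. Hence some $\Lambda_u$ is onto $E$.
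\end{proof}

\section{Number fields}\label{se:global}

From now on, $\FF$ is a number field.

\subsection{The Hasse principle and weak approximation}

We write $\Br_\nr$ for the Brauer group of a smooth compactification. We need the following theorem, which is \cite[Th\'eor\`eme B]{HW} in case (a) and is proved in \cite{Bor} in case (b).

\begin{theorem}\label{th:HW}
Let $Y$ be a homogeneous space over $\FF$ of a simply connected semisimple group, with finite geometric stabilizer. Assume that this stabilizer either
\begin{enumerate}
\item[(a)] has a series of normal subgroups with cyclic quotients, each stable under the outer Galois action, or
\item[(b)] is abelian.
\end{enumerate}
Then the rational points of a smooth compactification of $Y$ are dense in its Brauer--Manin set.\qed
\end{theorem}

Given a model of $\Gamma$, put $Y=P/\Delta$. This is a homogeneous space of the simply connected cover of $\bG$. Its geometric stabilizer is $H$, and the outer Galois action is induced by the $\FF$-structure of $H$. The projection $Y\to X$ is a torsor under the split torus $\bS$. Hence $X$ and $Y$ are stably birational, and $Y(\KK)\to X(\KK)$ is onto for every field extension $\KK$ of $\FF$.

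\begin{theorem}\label{th:Brauer}
If $\Gamma$ has a model, then every element of $\Br_\nr(X)$ comes from $\Br(\FF)$.
\end{theorem}

\begin{proof}
It suffices to prove this for $Y$. Put $Y_0=\wt{\bG}_0/H$, so that $Y$ and $Y_0$ are isomorphic over $\wb{\FF}$.

We first show that $\Br_\nr(\wb{Y})=0$, following Bogomolov's method. Over $\wb{\FF}$, the group $\wt{\bG}_0$ has no nonconstant invertible functions, and its Picard and Brauer groups vanish \cite{Iv}. Hence $\Br(\wb{Y})\cong H^2(H,\QQ/\ZZ)$. Let
\[
0\to\QQ/\ZZ\to H^\sharp\to H\to1
\]
be the central extension corresponding to an unramified class.

Two commuting elements of $H$ lie in a maximal torus, because $\wt{\bG}_0$ is simply connected. The big cell shows that the quotient of $\wt{\bG}_0$ by the subgroup they generate is rational over $\wb{\FF}$. So our class vanishes on that subgroup, and commuting elements of $H$ have commuting lifts to $H^\sharp$. In particular, the inverse image of $Z$ is central in $H^\sharp$. Identify it with $Z\times\QQ/\ZZ$.

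The commutator in $H^\sharp$ is then a pairing on $\Delta$ of the form $([x,y],\gamma(x,y))$, and $\gamma(x,y)=0$ whenever $[x,y]=1$. By Lemma \ref{lm:full}, we have $\gamma=f([\;,\,])$ for a homomorphism $f$ on $Z'$. (At primes with $Z'_p=1$, both sides vanish.) Therefore $[H^\sharp,H^\sharp]$ meets $\QQ/\ZZ$ trivially. Since $\QQ/\ZZ$ is divisible, the extension splits, as required.

Next we show that $\Br_\nr(Y_0)=\Br(\FF)$. Let $b$ be an unramified class that vanishes at the base point. By the first step, $b$ vanishes over $\wb{\FF}$. We have $\Pic(\wb{Y}_0)=\wh{M}$, so $b$ is the cup product of some $\xi\in H^1(\FF,\wh{M})$ with the class of the $M$-torsor $\wt{\bG}_0/Z'\to Y_0$; see \cite[Theorem 4.1.1]{Sko}.

For almost all $v$, the unramified class $b$ vanishes at all points of $Y_0(\FF_v)$. For finite $v$, the map $Y_0(\FF_v)\to H^1(\FF_v,H)$ is onto by Kneser's theorem. Thus, for almost all $v$, the class $\xi_v$ is orthogonal to the image of $H^1(\FF_v,H)$ in $H^1(\FF_v,M)$. By Lemma \ref{lm:generate} and local duality, $\xi_v=0$ for almost all $v$. Chebotarev's theorem and Proposition \ref{prop:Sha} now give $\xi=0$, and so $b=0$.

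Finally, let $Y^c$ and $Y_0^c$ be smooth compactifications. Since $H^3(\FF,\mathbf{G}_m)=0$, the second step gives $H^1(\FF,\Pic\wb{Y}{}^c_0)=0$. The varieties $Y$ and $Y_0$ become isomorphic over the regular extension $\FF(P)$. For geometrically unirational varieties, the group $H^1(\,\cdot\,,\Pic)$ is a birational invariant and is unchanged by regular field extensions. Hence $H^1(\FF,\Pic\wb{Y}{}^c)=0$. Together with the first step, this proves the theorem.
\end{proof}

\begin{theorem}\label{th:Hasse}
Let $\cL$ be a central simple Lie algebra over a number field $\FF$, and let $\Gamma$ be a fine grading on $\wb{\cL}$. Suppose $\Gamma$ descends to $\cL\otimes\FF_v$ for every place $v$. Then $\Gamma$ descends to $\cL$, and $X(\FF)$ is dense in $\prod_vX(\FF_v)$.

In particular, given a finite set of places $\Sigma$ and gradings $\Gamma_v\in X(\FF_v)$ for $v\in\Sigma$, there is a grading in $X(\FF)$ that is conjugate to $\Gamma_v$ under $\bG(\FF_v)$ for all $v\in\Sigma$.
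\end{theorem}

\begin{proof}
By Lemma \ref{lm:model} there is a model, so $Y$ is defined and has points over all $\FF_v$. If some element of $\cG_\FF$ acts on the diagram with order $3$, then $H$ is abelian. Otherwise, $Z$ has a Galois stable series with cyclic quotients. We continue it by the inverse images of a composition series of $\Delta$. These subgroups are normal in $H$ and Galois stable, because every subgroup of $\Delta$ is Galois stable.

So Theorem \ref{th:HW} applies in all cases. By Theorem \ref{th:Brauer}, the Brauer--Manin set consists of all adelic points. Hence $Y(\FF)$ is dense in $\prod_vY(\FF_v)$, and the same follows for $X$. The last assertion holds because the orbits of $\bG(\FF_v)$ in $X(\FF_v)$ are open.
\end{proof}

As in Section \ref{se:local}, let $\alpha\in H^2(\FF,Z)$ be the image of $[P]$.

\begin{theorem}\label{th:criterion}
Let $\cL$ be a central simple Lie algebra over a number field $\FF$, and let $\Gamma$ be a fine grading on $\wb{\cL}$ with a given model. Then $\Gamma$ descends to $\cL$ if and only if
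\begin{enumerate}
\item[1)] $\Gamma$ descends to $\cL\otimes\FF_v$ for every real place $v$, and
\item[2)] $\alpha$ has zero image in $H^2(\FF,M)$.
\end{enumerate}
Condition \textup{2)} is automatic if $Z'=Z$. This is always so in types $G_2$, $F_4$ and $E_8$, and it is so in types $B_n$, $C_n$, $E_6$ and $E_7$ whenever $H$ is nonabelian.
\end{theorem}

\begin{proof}
If $\Gamma$ descends, then by \eqref{eq:reduction} the class $\alpha$ comes from $H^1(\FF,\Delta)$, which implies 2). Conversely, 2) and Theorem \ref{th:local} show that $\Gamma$ descends at all finite places, so Theorem \ref{th:Hasse} applies. If $Z'=Z$, the map $Z\to M$ is trivial. In the types listed, $Z$ is trivial or has prime order.
\end{proof}

For the Pauli grading on $\Sl_n$ with $T=\ZZ_n^2$ we have $Z'=Z$. In this case we recover the theorem on symbol algebras mentioned in the Introduction.

\subsection{Gradings up to equivalence}

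\begin{corollary}\label{cor:equivalence}
Suppose $\Aut(\Gamma)$ meets every connected component of $\Aut(\wb{\cL})$. Then $\cL$ has a grading that becomes equivalent to $\Gamma$ over $\wb{\FF}$ if and only if every $\cL\otimes\FF_v$ has a grading that becomes equivalent to $\Gamma$ over $\wb{\FF}_v$. The hypothesis holds for all fine gradings in series $A$, $B$ and $C$ and in types $G_2$, $F_4$, $E_7$ and $E_8$.
\end{corollary}

\begin{proof}
Composing a local equivalence with an element of $\Aut(\Gamma)$, we may assume that it is inner. We use it to label the components of the local grading by $U$, and then apply Theorem \ref{th:Hasse}. In series $A$, of rank at least $2$, the group $\Aut(\Gamma)$ contains an outer automorphism, as is shown in the proofs of \cite[Theorems 4.6 and 4.7]{EK12}. In the other cases listed, all automorphisms are inner.
\end{proof}

\begin{corollary}
Suppose $\Gamma$ descends to $\cL$. If $\bD_0$ is connected, then all gradings in $X(\FF)$ are conjugate under $\bG(\FF)$. Otherwise, $X(\FF)$ contains infinitely many pairwise inequivalent gradings.
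\end{corollary}

\begin{proof}
Take $\cL_0=\cL$. If $\Delta=1$, then $H^1(\FF,\bD_0)=0$, which gives the first claim.

Otherwise, choose $h\in H$ with nontrivial image in $\Delta$. There are infinitely many finite places $v\nmid|H|$ such that $H$ is constant over $\FF_v$ and $\mu_{|H|}\subset\FF_v$. At such a place there is a homomorphism $\cG_{\FF_v}\to\langle h\rangle$ that is onto on inertia. By Kneser's theorem it comes from a point of $Y(\FF_v)$.

Approximating this point, we obtain a grading on $\cL$ whose class in $H^1(\FF,\bD)=H^1(\FF,\bD/\bS)$ is ramified at $v$. Each class is ramified at only finitely many places, so infinitely many classes occur. Since $W(\Gamma)$ is finite, Proposition \ref{prop:Weyl} completes the proof.
\end{proof}

Finally, the classical failure of the Hasse principle for skew-hermitian forms shows that Corollary \ref{cor:equivalence} needs its hypothesis.

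\begin{example}
Let $s\ge3$, and let $\Gamma$ be the fine grading on $\So_{4s}$ with $T=\ZZ_2^2$ and $q=0$. Let $\FF$ be totally imaginary, and let $\mathcal{Q}$ be a quaternion algebra over $\FF$ ramified at four or more places. There is a skew-hermitian form of rank $2s$ over $\mathcal{Q}$ that is hyperbolic over every $\FF_v$ but not over $\FF$ \cite[Chapter 10, \S4]{Sch}. Let $\varphi$ be its adjoint involution on $M_{2s}(\mathcal{Q})$, and let $\cL$ be the Lie algebra of skew-symmetric elements.

Over each $\FF_v$, a hyperbolic basis and a $\ZZ_2^2$-grading on $\mathcal{Q}\otimes\FF_v$ give a grading that becomes equivalent to $\Gamma$. Suppose $\cL$ had such a grading. The grading $\Gamma$ has a coarsening by $\ZZ$ induced by a decomposition of the natural module into two totally isotropic subspaces. The corresponding coarsening would be defined over $\FF$. It would give an idempotent $e\in M_{2s}(\mathcal{Q})$ with $\varphi(e)=1-e$, so the form would be hyperbolic, a contradiction.
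\end{example}

\begin{thebibliography}{CDM}

\bibitem[BLP]{BLP} E.~Bayer-Fluckiger, T.-Y.~Lee and R.~Parimala, \emph{Embeddings of maximal tori in classical groups and explicit Brauer--Manin obstruction}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[Bog]{Bog} F.~A.~Bogomolov, \emph{Brauer groups of the fields of invariants of algebraic groups}, Math. USSR-Sb. \textbf{66} (1990).

\bibitem[Bor]{Bor} M.~Borovoi, \emph{The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer}, J. Reine Angew. Math. \textbf{473} (1996).

\bibitem[CDM]{CDM} A.~J.~Calder\'on, C.~Draper and C.~Mart\'in, \emph{Gradings on the real forms of the Albert algebra, of $\mathfrak{g}_2$, and of $\mathfrak{f}_4$}, J. Math. Phys. \textbf{51} (2010).

\bibitem[Dem]{Dem} C.~Demarche, \emph{Groupe de Brauer non ramifi\'e d'espaces homog\`enes \`a stabilisateurs finis}, Math. Ann. \textbf{346} (2010).

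\bibitem[E10]{E10} A.~Elduque, \emph{Fine gradings on simple classical Lie algebras}, J. Algebra \textbf{324} (2010), 3532--3571.

\bibitem[EK12]{EK12} A.~Elduque and M.~Kochetov, \emph{Weyl groups of fine gradings on simple Lie algebras of types $A$, $B$, $C$ and $D$}, arXiv:1109.3540.

\bibitem[EK13]{EK13} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. \textbf{189}, Amer. Math. Soc., 2013.

\bibitem[EKR]{EKR} A.~Elduque, M.~Kochetov and A.~Rodrigo-Escudero, \emph{Gradings on associative algebras with involution and real forms of classical simple Lie algebras}, arXiv:2105.13666.

\bibitem[Har]{Har} D.~Harari, \emph{Quelques propri\'et\'es d'approximation reli\'ees \`a la cohomologie galoisienne d'un groupe alg\'ebrique fini}, Bull. Soc. Math. France \textbf{135} (2007).

\bibitem[HW]{HW} Y.~Harpaz and O.~Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020); arXiv:1802.09605.

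\bibitem[Iv]{Iv} B.~Iversen, \emph{Brauer group of a linear algebraic group}, J. Algebra \textbf{42} (1976).

\bibitem[Lin]{Linh} N.~M.~Linh, \emph{Homogeneous spaces with transcendental Brauer--Manin obstruction to the Hasse principle}, arXiv:2606.09214.

\bibitem[LA]{LA} G.~Lucchini Arteche, \emph{The unramified Brauer group of homogeneous spaces with finite stabilizer}, arXiv:1709.01170.

\bibitem[PlR]{PlR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PR]{PR} G.~Prasad and A.~S.~Rapinchuk, \emph{Local-global principles for embedding of fields with involution into simple algebras with involution}, Comment. Math. Helv. \textbf{85} (2010).

\bibitem[Sch]{Sch} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sko]{Sko} A.~Skorobogatov, \emph{Torsors and rational points}, Cambridge University Press, 2001.

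\bibitem[Yu]{Yu} J.~Yu, \emph{Maximal abelian subgroups of compact simple Lie groups of type E}, arXiv:1403.2680.

\bibitem[Zar]{Zar} Yu.~G.~Zarhin, \emph{Noncommutative cohomology and Mumford groups}, Mat. Zametki \textbf{15} (1974).

\end{thebibliography}

\end{document}
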